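\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\tow}{\rightsquigarrow}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title[KP-I around a non localized solution]
{A short proof of global well-posedness for the KP-I equation around a non
localized solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Molinet, Saut and Tzvetkov on the global
well-posedness of the KP-I equation for large localized perturbations of a
bounded smooth traveling wave. A single functional bounds the Galerkin
approximations for all times, uniformly in the truncation, and also yields the
continuity of the flow. No local well-posedness theory is needed.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the real solutions of the Kadomtsev-Petviashvili (KP-I)
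equation
\begin{equation}\label{KP}
(u_t+u_{xxx}+uu_x)_x-u_{yy}=0,\qquad t\in\R,\quad (x,y)\in\R^2,
\end{equation}
whose initial value has the form
\begin{equation}\label{data}
u(0,x,y)=\psi(0,x,y)+\phi(x,y).
\end{equation}
Here $\psi$ is a given solution of \eqref{KP} which need not decay at infinity.
The main examples are traveling waves $\psi=\psi_c(x-ct,y)$, such as the line
soliton $\psi_c=3c\cosh^{-2}(\sqrt c\,x/2)$ and the $y$-periodic waves of Zaitsev
\cite{Z}. The perturbation $\phi$ is any element of
$$
Z=\{f\in L^2(\R^2)\,:\, f_{xx}\in L^2(\R^2),\ \p_x^{-2}f_{yy}\in L^2(\R^2)\}.
$$

For $\psi=0$, global well-posedness was first proved by Molinet, Saut and Tzvetkov
\cite{MST02}, using the higher conservation laws of \cite{ZS}. Kenig \cite{K}
extended it to $Z$, and Ionescu, Kenig and Tataru \cite{IKT} to the energy space.
Perturbations in $Z$ of a traveling wave were treated by Molinet, Saut and
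Tzvetkov in \cite{MST07}. Their proof combines two local theories, a regularized
higher conservation law, Strichartz estimates for both first derivatives of the
solution, fractional Leibniz and commutator estimates, and the Bona-Smith method.
More recently Guo and Molinet \cite{GM} reached perturbations of finite energy.
Their argument rests on the trilinear estimate of \cite{IKT} in Bourgain spaces,
and it takes place in spaces whose norms do not control $\p_x^{-2}f_{yy}$.

Our purpose is to give an elementary proof of the following statement. For
$\psi=\psi_c(x-ct,y)$ it contains the main theorem of \cite{MST07}.

\begin{Theorem}\label{thm}
Let $\psi$ be a solution of \eqref{KP} which is bounded, together with all its
derivatives, on $[-T,T]\times\R^2$ for every $T>0$. For every $\phi\in Z$ the
problem \eqref{KP}, \eqref{data} has a global solution $u$ such that, for all
$T>0$,
$$
u-\psi\in C([-T,T];Z),\qquad \p_x(u-\psi)\in L^1([-T,T];L^\infty(\R^2)).
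$$
On any compact interval containing $0$, it is the only solution for which
$u-\psi$ is continuous in $L^2$ and bounded in $Z$. The map
$\phi\mapsto u-\psi$ is continuous from $Z$ to $C([-T,T];Z)$.
\end{Theorem}

The function $v=u-\psi$ has to solve
\begin{equation}\label{eqv}
(v_t+v_{xxx}+G_x)_x-v_{yy}=0,\qquad G=G(t,v):=\tfrac12v^2+\psi(t)v .
\end{equation}
We truncate \eqref{eqv} in frequency, which turns it into an ordinary
differential equation, and we study
\begin{equation}\label{Fintro}
F=\int_{\R^2}\Big(q^2+4v_y^2+\tfrac45v_{xx}^2-u\,(p^2+v_x^2)\Big),
\qquad p=\p_x^{-1}v_y,\quad q=\p_x^{-1}v_t .
\end{equation}
In these variables $dF/dt$ takes only a few lines to compute. The proof comes
from two properties of the result.

First, once the energy is bounded, $|dF/dt|\lesssim 1+\|v\|_Z^2$ {\bf for the
truncated equation}. Thus it does not matter that truncation destroys the higher
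conservation laws. The approximate solutions are bounded in $Z$ on every bounded
time interval, and there is neither a local theory to build nor a formal
computation to justify. Dispersion enters only afterwards, through a crude linear
estimate, to show that the approximations converge.

Second, each term of $dF/dt$ contains {\bf at most one factor of top order}, so
that it passes to weak limits. This gives the continuity in $Z$, in time and in
the data at once, without the Bona-Smith method.

Several ingredients come from earlier work. For $\psi=0$ and no truncation, $F$
is $6/5$ times the conservation law used in \cite{MST02,K}, and the two
corrections involving $\psi$ found in \cite{MST07} are among the terms of
\eqref{Fintro}. Trading space derivatives for a time derivative is a device of
Kato \cite{Kato}, used in modified energies in \cite{PTV}. Higher conservation
laws have been evaluated on truncated flows in the study of invariant measures,
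see \cite{Zh}. Section~\ref{secdisp} is a simple version of the short time
Strichartz argument of \cite{BGT,KT}, applied to KP-I in \cite{K,MST07}, with the
kernel computation of \cite{Sa}. Deducing strong continuity from an energy
identity is classical \cite{St,Ball}, and \cite{MST07} does it for the component
$\p_x^{-2}v_{yy}$. What we add is the form \eqref{Fintro} and its two properties
above. Apart from basic Fourier and functional analysis, the only result we quote
is van der Corput's lemma.

Section~\ref{secset} introduces the truncated equation, and
Section~\ref{secapriori} bounds its solutions. Section~\ref{secdisp} contains the
dispersive estimate. We construct the solution and prove its uniqueness in
Section~\ref{secex}, and we prove continuity in Section~\ref{seccont}.

\section{The space $Z$ and the truncated equation}\label{secset}
Integrals with no specified domain are over $\R^2$, and $\widehat f(\xi,\eta)$ is
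the unitary Fourier transform. Constants may depend on $\psi$ and on a number $T$
such that all times considered lie in $[-T,T]$. They never depend on the
truncation parameter $N$. Set
$$
\rho=(1+\xi^2+\eta^2/\xi^2)^{1/2},\qquad
\|f\|_{X}=\|\rho\widehat f\|_{L^2},\qquad \|f\|_Z=\|\rho^2\widehat f\|_{L^2}.
$$
The first norm defines the energy space $X$, and the second is equivalent to the
natural norm of $Z$. The operators $\p_x$ and $\p_x^{-1}\p_y$ are bounded from
$Z$ to $X$. Moreover $\|f_y\|_{L^2}\le\|f\|_Z$, because $|\eta|\le\rho^2$, and
$\|f\|_X^2\le\|f\|_{L^2}\|f\|_Z$.

\begin{lemma}\label{sob}
We have
$$
\|f\|_{L^4}\lesssim\|f\|_{L^2}^{1/4}\|f\|_X^{3/4},\qquad
\|f\|_{L^\infty}\lesssim\|f\|_X^{1/2}\|f\|_Z^{1/2}.
$$
\end{lemma}
\begin{proof}
The set $\{\rho\le K\}$ lies in $\{|\xi|\le K,\ |\eta|\le K^2\}$, so its measure
is at most $4K^3$. A dyadic summation gives $\int_{\rho\le K}\rho^{-2}\lesssim K$
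and $\int_{\rho>K}\rho^{-4}\lesssim K^{-1}$. By H\"older's inequality,
$$
\|\widehat f\|_{L^{4/3}}\lesssim K^{3/4}\|f\|_{L^2}+K^{-1/4}\|f\|_X,\qquad
\|\widehat f\|_{L^1}\lesssim K^{1/2}\|f\|_X+K^{-1/2}\|f\|_Z .
$$
Optimize in $K$ and use the Hausdorff-Young inequality.
\end{proof}

For $v\in Z$ and $u=v+\psi$ we have $G_x=uv_x+\psi_xv$, $G_y=uv_y+\psi_yv$ and
$G_{xx}=uv_{xx}+v_x^2+2\psi_xv_x+\psi_{xx}v$. Hence Lemma~\ref{sob} gives
\begin{equation}\label{Gbound}
\|(1+\xi^2+|\eta|)\widehat G\|_{L^2}\lesssim(1+\|v\|_Z)^2 .
\end{equation}

We write $f_n\tow f$ when $(f_n)$ is bounded in $Z$ and converges to $f$ in
$L^2$. In that case $f_n\to f$ weakly in $Z$ and strongly in $X$. By
Lemma~\ref{sob} and the formula for $G_x$, if also $t_n\to t$, then
\begin{equation}\label{conv}
\begin{aligned}
&f_n\to f &&\text{in } L^2\cap L^\infty,\\
&\p_xf_n\to\p_xf,\quad \p_x^{-1}\p_yf_n\to\p_x^{-1}\p_yf &&\text{in } L^2\cap L^4,\\
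&G(t_n,f_n)\to G(t,f),\quad \p_xG(t_n,f_n)\to\p_xG(t,f) &&\text{in } L^2 .
\end{aligned}
\end{equation}

For an integer $N\ge2$, let $\Pi_N$ be the Fourier projection on the set
$$
\{N^{-1}\le|\xi|\le N,\ |\eta|\le N^2\},
$$
and let $\Pi_\infty$ be the identity. Outside this set
$|\xi|\le N^{-1}(1+\xi^2+|\eta|)$. Therefore \eqref{Gbound} yields, with the
convention $1/\infty=0$,
\begin{equation}\label{err}
\|(1-\Pi_N)G_x\|_{L^2}\lesssim N^{-1}(1+\|v\|_Z)^2 .
\end{equation}
The operator $A=-\p_x^3+\p_x^{-1}\p_y^2$ is skew-adjoint, with symbol $i\omega$,
where $\omega=\xi^3+\eta^2/\xi$. Put $U(t)=e^{tA}$. For $N\le\infty$, an
\emph{$N$-solution} on a compact interval $I$ is a function $v\in C(I;L^2)$,
bounded in $Z$, such that
\begin{equation}\label{duh}
v(t)=U(t-s)v(s)-\int_s^tU(t-\tau)\,\Pi_N\p_xG(\tau,v(\tau))\,d\tau,
\qquad s,t\in I.
\end{equation}
The integrand is continuous in $L^2$ by \eqref{conv}.

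A function $v\in C(I;L^2)$ which is bounded in $Z$ solves \eqref{eqv} in the
sense of distributions if and only if it is an $\infty$-solution. Indeed, taking
the Fourier transform of \eqref{eqv} gives
$\p_t(e^{-it\omega}\widehat v)=-e^{-it\omega}\widehat{G_x}$ on the open set
$\{\xi\neq0\}$. Both $\widehat v$ and $\widehat{G_x}$ are continuous in time with
values in $L^2$, and $\{\xi=0\}$ is a null set, so \eqref{duh} follows.
Conversely, \eqref{duh} gives $v_t=Av-G_x$ in $H^{-1}$, and we apply $\p_x$.

For finite $N$, our approximate solutions are defined by
\begin{equation}\label{gal}
v_t=Av-\Pi_N\p_xG(t,v),\qquad v(t_0)=\Pi_N\phi ,
\end{equation}
in the space $V_N$ of real functions in $\Pi_NL^2$. On $V_N$ the operators
$\p_x$, $\p_x^{-1}$, $\p_y$ are bounded, and $V_N$ embeds in $Z$ and in every
$H^k(\R^2)$. Thus \eqref{gal} is an ordinary differential equation whose vector
field is smooth and is Lipschitz on bounded sets. Its solutions are
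$N$-solutions, and every differentiation and integration by parts in the next
section is legitimate.

\section{A priori estimates from almost conserved quantities}\label{secapriori}
Given $t\in\R$, $v\in Z$ and $N\le\infty$, we use the notation
$$
u=v+\psi(t),\quad p=\p_x^{-1}v_y,\quad r=\p_x^{-2}v_{yy},\quad
g=\Pi_NG(t,v),\quad q=r-v_{xx}-g,
$$
and we define
$$
F_N(t,v)=\int\Big(q^2+4v_y^2+\tfrac45v_{xx}^2-u(p^2+v_x^2)\Big).
$$
We split $F_N(t,v)=Q(v)+W_N(t,v)$, where
\begin{align*}
Q(v)&=\int\Big((r-v_{xx})^2+4v_y^2+\tfrac45v_{xx}^2\Big),\\
W_N(t,v)&=\int\Big(g^2-2g(r-v_{xx})-u(p^2+v_x^2)\Big).
\end{align*}
The Fourier transform of $r-v_{xx}$ is $(\rho^2-1)\widehat v$. Hence
$(Q(v)+\|v\|_{L^2}^2)^{1/2}$ is an equivalent Hilbert norm on $Z$.

A \emph{lower order term} is a fixed linear combination of integrals
$\int\theta\,a\,b$ in which $\theta$ is a derivative of $\psi$ and
$$
a\in\{v,\ v_x,\ p,\ g\},\qquad b\in\{v_x,\ p,\ v_y,\ v_{xx},\ r,\ q\}.
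$$
The next lemma is the heart of the proof.

\begin{lemma}\label{key}
There is a lower order term $L$, given by the same formula for all $N$, such that
the solutions of \eqref{gal} satisfy
\begin{equation}\label{dF}
\frac{d}{dt}F_N(t,v)=R_N(t,v):=2\int g_x\,(uq+p^2-v_x^2)+L .
\end{equation}
\end{lemma}
\begin{proof}
The definitions and \eqref{gal} give
\begin{equation}\label{rel}
v_t=q_x,\qquad p_t=q_y,\qquad p_x=v_y,\qquad p_y=r_x=q_x+v_{xxx}+g_x .
\end{equation}
Below, $L_1,\dots,L_6$ are lower order terms, each of which is written out.

We begin with the three squares. Differentiating the definition of $q$ in time
gives $q_t=Aq-\Pi_N(uq_x+\psi_tv)$. We also have
$$
G_{xy}=(uv_y)_x+(\psi_yv)_x,\qquad
G_{xxx}=uv_{xxx}+3u_xv_{xx}+3\psi_{xx}v_x+\psi_{xxx}v .
$$
Since $A$ is skew-adjoint and $q$, $v_y$, $v_{xx}$ lie in $V_N$, we obtain
\begin{align*}
\frac{d}{dt}\int q^2&=\int u_xq^2+L_1, & L_1&=-2\int\psi_tvq,\\
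\frac{d}{dt}\int v_y^2&=-\int u_xv_y^2+L_2, &
L_2&=-2\int(\psi_{xy}v+\psi_yv_x)v_y,\\
\frac{d}{dt}\int v_{xx}^2&=-5\int u_xv_{xx}^2+L_3, &
L_3&=-2\int(3\psi_{xx}v_x+\psi_{xxx}v)v_{xx}.
\end{align*}
It is therefore enough to prove that
\begin{multline}\label{cubic}
\frac{d}{dt}\int u(p^2+v_x^2)=\int u_x(q^2-4v_y^2-4v_{xx}^2)\\
-2\int g_x(uq+p^2-v_x^2)+L_4+L_5+L_6 ,
\end{multline}
and to take $L=L_1+4L_2+\frac45L_3-L_4-L_5-L_6$.

By \eqref{rel} and $u_y=p_x+\psi_y$,
\begin{align*}
\frac{d}{dt}\int up^2
&=\int(q_x+\psi_t)p^2-2\int q\big((p_x+\psi_y)p+up_y\big)\\
&=\int u_xq^2+2\int q_xp^2-2\int uq(v_{xxx}+g_x)+L_4,\\
\frac{d}{dt}\int uv_x^2
&=\int(q_x+\psi_t)v_x^2+2\int q\,(uv_x)_{xx}\\
&=2\int uqv_{xxx}+4\int u_xv_{xx}q+L_5,
\end{align*}
where $L_4=\int(\psi_tp^2-2\psi_ypq)$ and $L_5=\int(\psi_tv_x^2+2\psi_{xx}v_xq)$.
In the sum the terms $\int uqv_{xxx}$ cancel. It remains to compute
$2\int q_xp^2+4\int u_xv_{xx}q$. Since $q_x=p_y-v_{xxx}-g_x$ and $\int p_yp^2=0$,
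$$
\int q_xp^2=-\int v_x(p^2)_{xx}-\int g_xp^2
=-2\int v_xv_y^2-2\int pv_xv_{xy}-\int g_xp^2 .
$$
In $\int u_xv_{xx}q$ we substitute $q=r-g-v_{xx}$ and $u_x=v_x+\psi_x$, and we
use
\begin{align*}
\int v_xv_{xx}(r-g)&=-\frac12\int v_x^2(p_y-g_x)
=\int pv_xv_{xy}+\frac12\int g_xv_x^2,\\
\int\psi_xv_{xx}r&=-\int\psi_xv_xp_y-\int\psi_{xx}v_xr\\
&=-\int\psi_xv_y^2+\int\big(\psi_{xy}v_xp-\psi_{xx}pv_y-\psi_{xx}v_xr\big).
\end{align*}
The terms $\int pv_xv_{xy}$ cancel as well, and we find
$$
2\int q_xp^2+4\int u_xv_{xx}q
=-4\int u_x(v_y^2+v_{xx}^2)-2\int g_x(p^2-v_x^2)+L_6,
$$
with $L_6=4\int(\psi_{xy}v_xp-\psi_{xx}pv_y-\psi_{xx}v_xr-\psi_xgv_{xx})$. This
proves \eqref{cubic}.
\end{proof}

The formula in \eqref{dF} defines $R_N(t,v)$ for all $v\in Z$ and $N\le\infty$.

\begin{lemma}\label{rem}
Let $v\in Z$ with $\|v\|_X\le K$, and set $Y=1+\|v\|_Z$. Then for all
$N\le\infty$,
$$
|W_N(t,v)|\le C(K)\,Y^{3/2},\qquad |R_N(t,v)|\le C(K)\,Y^2 .
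$$
\end{lemma}
\begin{proof}
With constants depending on $K$, Lemma~\ref{sob} gives
$$
\|u\|_{L^\infty}+\|g\|_{L^2}+\|g_x\|_{L^2}\lesssim Y^{1/2},\qquad
\|p\|_{L^4}^2+\|v_x\|_{L^4}^2\lesssim Y^{3/2}.
$$
The functions $v$, $v_x$, $p$ are $O(1)$ in $L^2$, while $v_y$, $v_{xx}$, $r$,
$q$ are $O(Y)$ in $L^2$. Hence $W_N$ and $L$ are $O(Y^{3/2})$. Finally
$\|uq+p^2-v_x^2\|_{L^2}\lesssim Y^{3/2}$, so the first term of $R_N$ is $O(Y^2)$.
\end{proof}

\begin{prop}\label{apriori}
Let $|t_0|\le T$ and $\|\phi\|_Z\le M$. For every finite $N$, the solution of
\eqref{gal} is global and
$$
\sup_{|t|\le T}\|v(t)\|_Z\le C(T,M).
$$
\end{prop}
\begin{proof}
We have $\frac{d}{dt}\int v^2=-\int\psi_xv^2$. Gronwall's lemma bounds
$\|v\|_{L^2}$, and so the solution is global. Next consider the energy
$$
E=\int\Big(v_x^2+p^2-\tfrac13v^3-\psi v^2\Big).
$$
By \eqref{rel} we have $\int pp_t=\int rv_t$. As $v_t=q_x$ belongs to $V_N$,
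$$
\frac{dE}{dt}=2\int q_x(r-v_{xx}-g)-\int\psi_tv^2
=2\int q_xq-\int\psi_tv^2=-\int\psi_tv^2 .
$$
Thus $|E|\le C(T,M)$. By Lemma~\ref{sob},
$\int|v|^3\le\|v\|_{L^2}\|v\|_{L^4}^2\le C\|v\|_X^{3/2}$. It follows that
$\|v\|_X^2\le C+C\|v\|_X^{3/2}$, and therefore $\|v\|_X\le C(T,M)$.

We now integrate \eqref{dF} and apply Lemma~\ref{rem}. The function
$Y(t)=1+\|v(t)\|_Z$ satisfies
$$
Y(t)^2\le C+CY(t)^{3/2}+C\Big|\int_{t_0}^tY(\tau)^2\,d\tau\Big|,
\qquad C=C(T,M).
$$
Young's inequality absorbs $Y^{3/2}$, and Gronwall's lemma concludes the proof.
\end{proof}

\section{A dispersive estimate}\label{secdisp}
Let $S_\lambda$ be the Fourier projection on $\{|\xi|\le\lambda\}$. We use van
der Corput's lemma in the following form \cite[Chapter VIII, \S1.2]{Stein}. If
$\Phi$ is real and smooth with $|\Phi'''|\ge\mu>0$ on $[\alpha,\beta]$, and $m$
is absolutely continuous, then
$$
\Big|\int_\alpha^\beta e^{i\Phi}m\Big|\le
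C\mu^{-1/3}\Big(|m(\beta)|+\int_\alpha^\beta|m'|\Big)
$$
with an absolute constant $C$.

\begin{lemma}\label{lin}
Let $\lambda\ge1$ and let $J$ be an interval of length at most $\lambda^{-1}$.
Then
$$
\int_J\|S_\lambda U(t)f\|_{L^\infty}\,dt\lesssim\lambda^{-1/3}\|f\|_{L^2}.
$$
\end{lemma}
\begin{proof}
Computing the Gaussian integral in $\eta$, we see that for $t\ne0$ the operator
$S_\lambda U(t)$ is the convolution with
$$
\frac{\sqrt\pi}{4\pi^2|t|^{1/2}}\int_{-\lambda}^{\lambda}|\xi|^{1/2}\,
e^{i\frac\pi4\operatorname{sgn}(t\xi)}\,
e^{i(t\xi^3+x\xi-y^2\xi/(4t))}\,d\xi .
$$
The third derivative of the phase is $6t$. By van der Corput's lemma on
$[-\lambda,0]$ and on $[0,\lambda]$, this kernel is
$O(\lambda^{1/2}|t|^{-5/6})$. So if $h$ is bounded from $J$ to $L^2$ and
$\|h(t)\|_{L^1}\le1$ for all $t\in J$, then
\begin{align*}
\Big\|\int_JS_\lambda U(-t)h(t)\,dt\Big\|_{L^2}^2
&=\int_J\int_J\big(S_\lambda U(s-t)h(t),h(s)\big)_{L^2}\,dt\,ds\\
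&\lesssim\lambda^{1/2}|J|^{7/6}\le\lambda^{-2/3}.
\end{align*}
Hence $|\int_J(S_\lambda U(t)f,h(t))_{L^2}\,dt|\lesssim\lambda^{-1/3}\|f\|_{L^2}$.
It remains to take the supremum over $h$.
\end{proof}

\begin{prop}\label{disp}
Let $N\le\infty$ and let $v$ be an $N$-solution on $I\subset[-T,T]$, bounded by
$M$ in $Z$. Then
$$
\int_I\|v_x(t)\|_{L^\infty}\,dt\le C(T,M).
$$
\end{prop}
\begin{proof}
Put $P_1=S_1$ and $P_\lambda=S_\lambda-S_{\lambda/2}$ for $\lambda=2,4,8,\dots$
With constants depending on $T$ and $M$, we have
$\|P_\lambda v_x\|_{L^2}\lesssim\lambda^{-1}$, and $\|G_{xx}\|_{L^2}\lesssim1$ by
\eqref{Gbound}. Cut $I$ into $O(\lambda)$ intervals $J=[s,s']$ of length at most
$\lambda^{-1}$. On each of them, apply $P_\lambda\p_x$ to \eqref{duh} and use
Lemma~\ref{lin} and Minkowski's inequality:
$$
\int_J\|P_\lambda v_x\|_{L^\infty}\,dt\lesssim\lambda^{-1/3}
\Big(\|P_\lambda v_x(s)\|_{L^2}+\int_J\|G_{xx}\|_{L^2}\,d\tau\Big)
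\lesssim\lambda^{-4/3}.
$$
Adding these bounds gives
$\int_I\|P_\lambda v_x\|_{L^\infty}\,dt\lesssim\lambda^{-1/3}$, which is summable
over dyadic $\lambda$.
\end{proof}

\section{Global existence and uniqueness}\label{secex}
One estimate gives the convergence of the approximations, the uniqueness, and the
dependence on the data in $L^2$.

\begin{prop}\label{stab}
Let $N,N'\le\infty$. Let $v$ be an $N$-solution and $\tilde v$ an $N'$-solution
on $I\subset[-T,T]$, both bounded by $M$ in $Z$. Then for every $t_0\in I$,
$$
\sup_{t\in I}\|v(t)-\tilde v(t)\|_{L^2}\le
C(T,M)\Big(\|v(t_0)-\tilde v(t_0)\|_{L^2}+\frac1N+\frac1{N'}\Big).
$$
\end{prop}
\begin{proof}
Set $w=v-\tilde v$ and $\sigma=\psi+\frac12(v+\tilde v)$. By \eqref{duh}, the
function $U(-t)w(t)$ is $C^1$ with values in $L^2$, and its derivative is
$U(-t)(e-(\sigma w)_x)$, where
$$
e=(1-\Pi_N)\p_xG(t,v)-(1-\Pi_{N'})\p_xG(t,\tilde v).
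$$
As $U(t)$ is unitary, it follows that
$$
\Big|\frac{d}{dt}\|w\|_{L^2}^2\Big|=\Big|2\int ew-\int\sigma_xw^2\Big|
\le(1+\|\sigma_x\|_{L^\infty})\|w\|_{L^2}^2+\|e\|_{L^2}^2 .
$$
By \eqref{err}, $\|e\|_{L^2}\le C(1/N+1/N')$. By Proposition~\ref{disp},
$\int_I\|\sigma_x\|_{L^\infty}\,dt\le C$. We conclude by Gronwall's lemma.
\end{proof}

Let now $\phi\in Z$, and let $v_N$ be the solution of \eqref{gal} with $t_0=0$.
By Propositions~\ref{apriori} and~\ref{stab}, for every $T$ the sequence $(v_N)$
is bounded in $C([-T,T];Z)$ and is a Cauchy sequence in $C([-T,T];L^2)$. Its
limit $v\in C(\R;L^2)$ satisfies $v(0)=\phi$ and
\begin{equation}\label{bound}
\sup_{|t|\le T}\|v(t)\|_Z\le C(T,M)\qquad\text{whenever }\|\phi\|_Z\le M .
\end{equation}
For every $t$ we have $v_N(t)\tow v(t)$, and $\Pi_N$ tends strongly to the
identity on $L^2$. By \eqref{conv}, \eqref{Gbound} and dominated convergence we
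can pass to the limit in \eqref{duh}. Hence $v$ is an $\infty$-solution on every
compact interval, and $u=\psi+v$ solves \eqref{KP}, \eqref{data}.
Proposition~\ref{disp} gives $v_x\in L^1([-T,T];L^\infty)$.
Proposition~\ref{stab} with $N=N'=\infty$ gives the uniqueness stated in
Theorem~\ref{thm}.

\section{End of the proof of Theorem~\ref{thm}: continuity in $Z$}\label{seccont}
We omit the index $N$ when $N=\infty$. The second property of $F$ announced in
the introduction reads as follows.

\begin{lemma}\label{weak}
Suppose that $f_n\tow f$, $t_n\to t$ and $N_n\to\infty$, the value $N_n=\infty$
being allowed. Then
$$
W_{N_n}(t_n,f_n)\to W(t,f),\qquad R_{N_n}(t_n,f_n)\to R(t,f).
$$
\end{lemma}
\begin{proof}
Consider the quantities of Section~\ref{secapriori} built from $t_n$, $v=f_n$ and
$N_n$. By \eqref{conv} and the strong convergence of $\Pi_{N_n}$ to the identity,
the functions $v$, $v_x$, $p$, $g$, $g_x$, $p^2$, $v_x^2$ converge strongly in
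$L^2$. The function $u$ and the derivatives of $\psi(t_n)$ converge uniformly.
The functions $v_y$, $v_{xx}$, $r$, $q$ converge weakly in $L^2$. Each term of
$W_N$ and of $R_N$ is the integral of a product of two $L^2$ factors, at least
one of which converges strongly, and possibly of a uniformly convergent factor.
\end{proof}

\begin{prop}\label{ident}
The solution $v$ constructed in Section~\ref{secex} satisfies, for all
$s,t\in\R$,
\begin{equation}\label{id}
F(t,v(t))=F(s,v(s))+\int_s^tR(\tau,v(\tau))\,d\tau .
\end{equation}
\end{prop}
\begin{proof}
Let $v_N$ now be the solution of \eqref{gal} with $t_0=s$ and with $v(s)\in Z$ in
place of $\phi$. Propositions~\ref{apriori} and~\ref{stab} show that
$v_N(\tau)\tow v(\tau)$ for every $\tau$. Integrating \eqref{dF}, we have
$$
Q(v_N(t))+W_N(t,v_N(t))=Q(v_N(s))+W_N(s,v_N(s))+\int_s^tR_N(\tau,v_N(\tau))\,d\tau .
$$
The terms $W_N$ and the integral converge, by Lemmas~\ref{weak} and~\ref{rem} and
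dominated convergence. Since $v_N(s)=\Pi_Nv(s)$ tends to $v(s)$ strongly in $Z$,
we have $Q(v_N(s))\to Q(v(s))$. Since $Q$ is weakly lower semicontinuous on $Z$,
we obtain \eqref{id} with $\le$ in place of $=$. No order between $s$ and $t$ was
assumed, so exchanging them gives the opposite inequality.
\end{proof}

Let $\phi_n\to\phi$ in $Z$ and $t_n\to t$ in $[-T,T]$. Denote by $v^n$ and $v$
the solutions of \eqref{eqv} with data $\phi_n$ and $\phi$. By \eqref{bound} and
Proposition~\ref{stab}, $v^n$ is bounded in $Z$ on $[-T,T]$, uniformly in $n$,
and $v^n\to v$ in $C([-T,T];L^2)$. Thus $v^n(\tau)\tow v(\tau)$ for each
$\tau\in[-T,T]$, and $v^n(t_n)\tow v(t)$. By \eqref{id},
$$
Q(v^n(t_n))=Q(\phi_n)+W(0,\phi_n)-W(t_n,v^n(t_n))
+\int_0^{t_n}R(\tau,v^n(\tau))\,d\tau .
$$
Lemmas~\ref{weak} and~\ref{rem} show that the right-hand side tends to the same
expression for $v$, which equals $Q(v(t))$ by \eqref{id}. So $v^n(t_n)$ converges
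to $v(t)$ weakly in $Z$, with convergence of the Hilbert norms
$(Q+\|\cdot\|_{L^2}^2)^{1/2}$. It therefore converges strongly in $Z$.

We have shown that $(t,\phi)\mapsto v(t)$ is continuous from $[-T,T]\times Z$ to
$Z$. In particular $v\in C([-T,T];Z)$. As $[-T,T]$ is compact, the map
$\phi\mapsto v$ is continuous from $Z$ to $C([-T,T];Z)$. Theorem~\ref{thm} is
proved. \qed

\medskip
We close with a remark on the scope of the argument. The equation satisfied by
$\psi$ served only to derive \eqref{eqv}, so the proof applies to \eqref{eqv} for
any real $\psi$ obeying the bounds of Theorem~\ref{thm}. The choice $\psi=0$
recovers the global result of \cite{K}. On the other hand, the method depends on
the bound in $Z$, and it does not give the results of \cite{IKT,GM} in the energy
space.

\end{document}
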